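\documentclass[twoside,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title{\bf Averages over Ginibre's Real Ensemble by Mapping Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sinclair's Pfaffian formula for the average of
a multiplicative class function of a real Gaussian matrix. The proof
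starts from the density of the matrix entries. It needs neither the
joint density of the eigenvalues nor a sum over the number of real
eigenvalues, because the block Schur map has degree
$\lfloor N/2\rfloor!$ and its Jacobian can be used without an absolute
value.
\end{abstract}

\section{Introduction}

The real ensemble of Ginibre \cite{ginibre}, known as GinOE, dates from
1965. It consists of the $N\times N$ matrices whose entries are
independent standard real Gaussians. We are concerned with the average
\[
\la\Psi\ra := (2\pi)^{-N^2/2}\int_{\R^{N\times N}}
\Psi(X)\,e^{-\Tr(X^{\tp}X)/2}\,dX
\]
of a multiplicative class function. This means that
$\Psi(X)=\psi(\gamma_1)\cdots\psi(\gamma_N)$, where
$\gamma_1,\dots,\gamma_N$ are the eigenvalues of $X$ and
$\psi:\C\to\C$ is a Borel function. Sinclair \cite{sinclair} showed
that $\la\Psi\ra$ is a Pfaffian.

His proof, and every later one known to us, passes through the joint
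probability density function (JPDF) of the eigenvalues, found by
Lehmann and Sommers \cite{ls} and by Edelman \cite{edelman}. Put
$\Delta(\gamma):=\prod_{k<l}(\gamma_l-\gamma_k)$ and
\[
\rho(\gamma):=e^{-\gamma^2/2}\erfc\big(\sqrt2\,|\im\gamma|\big)^{1/2},
\qquad
\cC_N:=2^{N(N+1)/4}\prod_{k=1}^N\Gamma(k/2).
\]
In the sector with $L$ real eigenvalues and $M$ conjugate pairs, the
JPDF is
\begin{equation}\label{eq:jpdf}
\cC_N^{-1}\,\frac{|\Delta(\gamma)|}{L!\,M!}\,\prod_{k=1}^N\rho(\gamma_k)
\qquad\text{on }\R^L\times\C^M.
\end{equation}
Once this has been derived, the absolute value must be removed and the
sectors added up. Sinclair does so with a Laplace expansion, a Pfaffian
identity for products of signs, and the expansion of the Pfaffian of a
sum. Forrester \cite[Prop.~15.10.3]{forrester} combines two methods of
de Bruijn \cite{debruijn}; see also \cite[\S2.3]{bf}. The shortest
complete argument we know is that of Sommers and Wieczorek
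\cite[\S\S2--3]{sw}. They obtain (\ref{eq:jpdf}) from a Schur
decomposition with $2\times2$ blocks, made unique by ordering the
eigenvalues in each sector. They then introduce Grassmann variables,
undo the ordering by integrating over alternate variables, and add the
sectors by the binomial theorem. Akemann, Kieburg and Phillips
\cite[\S3]{akp} carry out the last two steps without Grassmann
variables.

Our observation is that the Schur decomposition need not be made
unique. If all the decompositions of a matrix are kept, each with the
sign of its Jacobian, their signed number is the degree of a proper
map. It can therefore be read off from one matrix, and we choose a
matrix with at most one real eigenvalue. The sectors, the ordering and
the absolute value never appear, and so the steps that remove them are
not needed. The proof consists of one Jacobian, the case $N=2$, and the
expansion of a determinant. For the reader who prefers to take
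(\ref{eq:jpdf}) as given, Section~\ref{sec:poly} replaces the first two
of these by a few lines about polynomials.

\section{Statement of Results}

Let $\phi:=\rho\psi$, and let $\lambda_2$ be Lebesgue measure on $\C$.
For polynomials $P$ and $Q$ set
\begin{align*}
\la P,Q\ra_{\R}&:=\int_{\R^2}\phi(x)\phi(y)\,P(x)Q(y)\,\sgn(y-x)\,dx\,dy,\\
\la P,Q\ra_{\C}&:=-2i\int_{\C}\phi(\overline\beta)\phi(\beta)\,
P(\overline\beta)Q(\beta)\,\sgn(\im\beta)\,d\lambda_2(\beta).
\end{align*}

\begin{thm}[Sinclair]\label{thm:main}
Let $J=\lfloor(N+1)/2\rfloor$, and let $P_1,\dots,P_N\in\C[\gamma]$ be
monic with $\deg P_k=k-1$. Let $U$ be the $2J\times2J$ antisymmetric
matrix such that, for $j,k\le N$,
\[
U[j,k]=\la P_j,P_k\ra_{\R}+\la P_j,P_k\ra_{\C},
\]
and, if $N$ is odd, $U[j,N+1]=\int_{\R}\phi(x)P_j(x)\,dx$. If
$\la\Psi\ra$ exists, then
\[
\la\Psi\ra=\cC_N^{-1}\Pf U.
\]
\end{thm}

In the two inner products we add the values of the integrand at $(x,y)$
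and $(y,x)$, and at $\beta$ and $\overline\beta$, before integrating.
This changes nothing when the integrals converge absolutely as written.
With this reading, the existence of $\la\Psi\ra$ implies that of the
entries of $U$, except in a trivial case where every term of $\Pf U$
has a zero factor. We check this in Section~\ref{sec:conv}, which can
be skipped if the entries are assumed to exist.

\section{The Proof of Theorem~\ref{thm:main}}

Several ingredients of the proof are known. The Jacobian and the volume
in Section~\ref{sec:degree}, and the law of the eigenvalues for $N=2$,
are in \cite[\S2]{sw} (see also \cite{ks}), and we derive them again
here. The expansion of the determinant is de Bruijn's \cite{debruijn}.
Written in terms of eigenvalues, Lemma~\ref{lem:blocks} is the
factorization formula of \cite[\S3]{akp}, where it is deduced from
(\ref{eq:jpdf}). Our contribution is its direct proof by a degree. This
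is modelled on the classical proof of Weyl's integration formula for
compact groups \cite[\S IV.1]{btd}, which has a counterpart for complex
matrices \cite[\S3]{bp}, and on Pushkar's proof of the fundamental
theorem of algebra \cite{pushkar,conrad}.

We quote one general fact \cite[Ch.~8]{spivak}. Let $Z$ be an
$m$-manifold without boundary, oriented by a volume form, and let
$F:Z\to\R^m$ be smooth and proper. Then the number of preimages of a
regular value, counted with the sign of the Jacobian, does not depend
on the value. It is denoted by $\deg F$. If the number of preimages is
bounded almost everywhere, then Sard's theorem and the change of
variables formula give
\begin{equation}\label{eq:degree}
\int_Z (g\circ F)\,\Jac F=\deg F\int_{\R^m}g
\end{equation}
for every integrable Borel function $g$, and the left side converges
absolutely.

\subsection{Notation for Blocks}

Write $N=2n+\epsilon$ with $\epsilon\in\{0,1\}$, so that
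$J=n+\epsilon$. We partition $N\times N$ matrices so that the diagonal
has $n$ blocks of size $2$, followed by one of size $1$ if $N$ is odd.
Let $\cT$ be the space of block upper triangular real matrices, and
$\cL$ the space of strictly block lower triangular ones.

For $T\in\cT$, call the diagonal blocks $B_1,\dots,B_J$, and list the
eigenvalues $\gamma_1,\dots,\gamma_N$ block by block. Let $R(T)$ be the
product of $\gamma_l-\gamma_k$ over those $k<l$ which belong to
different blocks. Thus
\begin{equation}\label{eq:R}
R(T)\prod_{j=1}^n(\gamma_{2j}-\gamma_{2j-1})=\Delta(\gamma).
\end{equation}
The symbol $\E$ denotes expectation when the free entries of $T$ are
independent standard Gaussians. We define $\Psi$ on square matrices of
every size by the same product, so that $\Psi(T)=\prod_j\Psi(B_j)$.
Finally, for a $2\times2$ matrix $B$ with eigenvalues $z$ and $w$, put
\[
\{P,Q\}(B):=\frac{P(z)Q(w)-P(w)Q(z)}{w-z},
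\]
which is a symmetric polynomial in $z$ and $w$.

\subsection{Steps in the Proof}\label{sec:steps}

\begin{lemma}\label{lem:blocks}
If $\la\Psi\ra$ exists, then $\E|\Psi(T)R(T)|<\infty$ and
\[
\cC_N\,\la\Psi\ra=\frac{\cC_2^{\,n}\,\cC_1^{\,\epsilon}}{n!}\;
\E\big[\Psi(T)R(T)\big].
\]
\end{lemma}

\begin{lemma}\label{lem:two}
If $B$ is a $2\times2$ matrix of independent standard Gaussians, then
\[
\cC_2\,\E\big[\Psi(B)\,\{P,Q\}(B)\big]=\la P,Q\ra_{\R}+\la P,Q\ra_{\C}
\]
whenever either side converges absolutely.
\end{lemma}

The analogue of Lemma~\ref{lem:two} for the block of size $1$ is
$\cC_1\E[\psi(\gamma_N)P(\gamma_N)]=\int_{\R}\phi P$, which holds
because $\cC_1=\sqrt{2\pi}$.

To deduce the theorem, expand $\Delta(\gamma)=\det[P_k(\gamma_j)]$ as a
sum over $S_N$, and average over the $2^n$ ways of exchanging indices
within blocks. By (\ref{eq:R}),
\[
R(T)=\frac1{2^n}\sum_{\tau\in S_N}\sgn(\tau)\,
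P_{\tau(N)}(\gamma_N)^{\epsilon}
\prod_{j=1}^n\{P_{\tau(2j-1)},P_{\tau(2j)}\}(B_j).
\]
The blocks are independent, so the two lemmas give
\[
\cC_N\la\Psi\ra=\frac1{2^n\,n!}\sum_{\tau\in S_N}\sgn(\tau)\,
U[\tau(N),N+1]^{\epsilon}\prod_{j=1}^nU[\tau(2j-1),\tau(2j)],
\]
where factors with exponent $0$ are omitted. For even $N$ the right
side is the definition of $\Pf U$. For odd $N$ it is that definition
with the index $N+1$ held in the last place: its $2J$ possible places
contribute equally, and $2J/(2^JJ!)=1/(2^nn!)$. This proves
Theorem~\ref{thm:main}. \qed

\subsection{The Proof of Lemma~\ref{lem:blocks}}\label{sec:degree}

Let $H$ be the group of block diagonal matrices in $\mathrm O(N)$, and
set
\[
Z:=\{(VH,\,VTV^{\tp}) : V\in\mathrm O(N),\ T\in\cT\},
\qquad F(VH,X):=X.
\]
Then $Z$ is a vector bundle over $\mathrm O(N)/H$. Since this base is
compact, $F:Z\to\R^{N\times N}$ is proper.

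\medskip\noindent\emph{The Jacobian.}
Vary $V$ in the direction $V(A-A^{\tp})$ with $A\in\cL$, and vary $T$
in the direction $S\in\cT$. This identifies the tangent space of $Z$
with $\cL\oplus\cT=\R^{N\times N}$. Another choice of $V$ in its coset
conjugates $A+S$ by an element of $H$. Conjugation has determinant $1$
on $\R^{N\times N}$, so the standard volume form of that space defines
a volume form $dV\,dT$ on $Z$.

In these coordinates $V^{\tp}(dF)V=S+[A-A^{\tp},T]$. As
$[A^{\tp},T]\in\cT$, the Jacobian is the determinant of the map that
sends $A$ to the $\cL$-part of $AT-TA$. For $i>j$, the $(i,j)$ block of
$AT-TA$ is
\[
A_{ij}B_j-B_iA_{ij}+(\text{terms in blocks of $A$ farther from the diagonal}),
\]
so this map is block triangular. The eigenvalues of
$Y\mapsto YB_j-B_iY$ are the differences between an eigenvalue of $B_j$
and one of $B_i$. There are two or four of them, so the order of
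subtraction does not affect their product. Hence
\[
\Jac F=R(T).
\]

\medskip\noindent\emph{The degree.}
A coset $VH$ amounts to the chain of subspaces spanned by the first
$2,4,\dots,2n$ columns of $V$, and $V^{\tp}XV\in\cT$ exactly when $X$
preserves these subspaces. Suppose $X$ has distinct eigenvalues, as
almost every $X$ does. Its real invariant subspaces correspond to the
sets of eigenvalues that are closed under complex conjugation. Its
preimages therefore correspond to the ways of distributing its
eigenvalues among the blocks so that each block receives such a set.
There are at most $N!$ of these, and $R\ne0$ at each.

Now take such an $X$ with $n$ non-real conjugate pairs. Each pair must
fill a block, so $X$ has exactly $n!$ preimages. At each of them the
factors of $R$ fall into conjugate pairs, so $R>0$. Hence
\[
\deg F=n!.
\]

\medskip\noindent\emph{The constant.}
Give $\mathrm O(k)$ the metric in which the entries of $V^{\tp}dV$
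below the diagonal are orthonormal. Its volume is a product of volumes
of spheres,
\[
v_k=\prod_{l=1}^k\frac{2\pi^{l/2}}{\Gamma(l/2)}
=\frac{2^k(2\pi)^{k(k+1)/4}}{\cC_k}.
\]
With $D:=\dim\cL=(N^2-4n-\epsilon)/2$, it follows that
\[
\int_{\mathrm O(N)/H}dV=\frac{v_N}{v_2^n\,v_1^\epsilon}
=(2\pi)^{D/2}\,\frac{\cC_2^{\,n}\,\cC_1^{\,\epsilon}}{\cC_N}.
\]
Apply (\ref{eq:degree}) to
$g(X)=(2\pi)^{-N^2/2}\Psi(X)e^{-\Tr(X^{\tp}X)/2}$. Since
$g(VTV^{\tp})=g(T)$ and $\dim\cT=N^2-D$, we obtain
\[
n!\,\la\Psi\ra=\int dV\int_{\cT}g(T)R(T)\,dT
=\frac{\cC_2^{\,n}\,\cC_1^{\,\epsilon}}{\cC_N}\,\E\big[\Psi(T)R(T)\big],
\]
with absolute convergence. \qed

\subsection{The Proof of Lemma~\ref{lem:two}}

Write
\[
B=\begin{bmatrix}a+u&v+s\\ v-s&a-u\end{bmatrix}.
\]
Then $a,u,v,s$ are independent, each with density $\pi^{-1/2}e^{-x^2}$.
The eigenvalues are $z=a-\sqrt\delta$ and $w=a+\sqrt\delta$, where
$\delta=u^2+v^2-s^2$. Since $u^2+v^2$ is a standard exponential
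variable, the density of $(a,\delta)$ is
\begin{equation}\label{eq:density}
\frac{e^{-a^2-\delta}}{\pi}\int_{s^2>-\delta}e^{-2s^2}\,ds
=\frac{e^{-a^2-\delta}}{\sqrt{2\pi}}\erfc\big(\sqrt2\,|\im\sqrt\delta|\big)
=\frac{2\rho(z)\rho(w)}{\cC_2}.
\end{equation}
Here we used $a^2+\delta=(z^2+w^2)/2$ and $\cC_2=2\sqrt{2\pi}$. The
left side of the lemma is therefore
\[
\int_{\R^2}\phi(z)\phi(w)\big(P(z)Q(w)-P(w)Q(z)\big)\,
\frac{da\,d\delta}{\sqrt\delta}.
\]
Where $\sqrt\delta=t>0$, we have real $z<w$ and
$da\,d\delta/\sqrt\delta=2\,da\,dt=dz\,dw$. This part is
$\la P,Q\ra_{\R}$. Where $\sqrt\delta=it$ with $t>0$, we have
$z=\overline w$ and
$da\,d\delta/\sqrt\delta=-2i\,da\,dt=-2i\,d\lambda_2(w)$. This part is
$\la P,Q\ra_{\C}$. \qed

\subsection{Convergence of the Entries}\label{sec:conv}

Assume that $\la\Psi\ra$ exists. If some $\Psi(B_j)$ vanishes almost
surely, then $\la\Psi\ra=0$ by Lemma~\ref{lem:blocks}. The entries of
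$U$ that come from a block of that size also vanish, and each term of
$\Pf U$ contains one of them. This is the trivial case, in which the
theorem reads $0=0$ whatever values are given to the other entries.

Otherwise, fix a block $B$ of size $k$, and let $r$ be the product of
the characteristic polynomials of the other blocks. Then
$|\Psi(T)R(T)|$ is $|\Psi(B)\det r(B)|$ times a factor that depends
only on the other blocks and is nonzero with positive probability. By
Fubini's theorem, $\Psi(B)\det r(B)$ is integrable in $B$ for a set of
$r$ of positive probability. A given number is almost surely not a root
of $r$, so this set contains $r_1,r_2,r_3$, no two of which share a
root.

The median of the three ratios $|r_i(\gamma)|/(1+|\gamma|)^{N-k}$ is
continuous and positive on $\C$, and tends to $1$ at infinity. So there
is a $c>0$ such that at each $\gamma$ at most one ratio is less than
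$c$. As $B$ has at most two eigenvalues,
\[
\sum_{i=1}^3|\det r_i(B)|\ \ge\ c^k\prod_{\gamma}(1+|\gamma|)^{N-k},
\]
where the product runs over the eigenvalues of $B$. When $k=2$, a
multiple of this product bounds each $|\{P_j,P_l\}(B)|$, since
$\{P_j,P_l\}$ has degree at most $N-2$ in each eigenvalue. When $k=1$,
a multiple of it bounds each $|P_j(\gamma_N)|$. Thus all the
expectations in Section~\ref{sec:steps} converge absolutely. \qed

\section{Averages over Real Polynomials}\label{sec:poly}

Nothing above depends on this section. Its purpose is to show what the
argument becomes when (\ref{eq:jpdf}) is assumed, as it is in
\cite{sinclair,akp}.

Identify a monic real polynomial with its vector of coefficients. The
Jacobian of the coefficients with respect to the roots is $\pm\Delta$,
with a sign that depends only on the degree. The map from
$\R^L\times\C^M$ to coefficients thus has absolute Jacobian
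$2^M|\Delta|$, and it is generically $2^ML!\,M!$ to one; this change of
variables is also the starting point of \cite{sinclair2}. So
(\ref{eq:jpdf}) says that the characteristic polynomial has the single
density $\cC_N^{-1}\prod_k\rho(\gamma_k)$ on $\R^N$. For $N=2$ this is
(\ref{eq:density}).

In place of the Schur map, take the map $\R^N\to\R^N$ that multiplies
$n$ monic quadratics and $\epsilon$ monic linear factors. For even $N$
this is the map used in \cite{pushkar}. It is proper, because a bound
on the coefficients bounds the roots. By the chain rule and
(\ref{eq:R}), its Jacobian is $R$ for a suitable orientation. Its
fibres are again the distributions of the roots among the blocks, so
its degree is $n!$. Now (\ref{eq:degree}) with $g=\prod_k\phi(\gamma_k)$
is Lemma~\ref{lem:blocks}, and Section~\ref{sec:steps} finishes the
proof.

In either version, the constancy of the signed count can also be
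checked by hand. A distribution consists of a perfect matching of the
real eigenvalues, with $+\infty$ adjoined if $N$ is odd, and one of
$n!$ orderings of the blocks of size $2$. Two blocks contribute a
negative factor to $R$ exactly when their pairs are real and interlace.
If the two smallest points are not matched to each other, exchanging
their partners reverses the sign of $R$, so these matchings cancel. In
the remaining matchings the two smallest points form a pair that
interlaces with no other and can be deleted. By induction the signs of
the matchings sum to $1$, and the signed count is $n!$.

\begin{thebibliography}{99}

\bibitem{akp} G.~Akemann, M.~Kieburg and M.~J. Phillips,
Skew-orthogonal Laguerre polynomials for chiral real asymmetric random
matrices, \emph{J. Phys. A} 43 (2010), 375207; arXiv:1005.2983.

\bibitem{bp} M.~Bertola and A.~Prats Ferrer, Harish-Chandra integrals
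as nilpotent integrals, arXiv:0801.3452.

\bibitem{btd} T.~Br\"ocker and T.~tom Dieck, \emph{Representations of
Compact Lie Groups}, Springer, 1985.

\bibitem{debruijn} N.~G. de Bruijn, On some multiple integrals
involving determinants, \emph{J. Indian Math. Soc.} 19 (1955),
133--151.

\bibitem{bf} S.-S. Byun and P.~J. Forrester, Progress on the study of
the Ginibre ensembles II: GinOE and GinSE, arXiv:2301.05022.

\bibitem{conrad} K.~Conrad, The fundamental theorem of algebra via
proper maps, expository note, University of Connecticut.

\bibitem{edelman} A.~Edelman, The probability that a random real
Gaussian matrix has $k$ real eigenvalues, related distributions, and
the circular law, \emph{J. Multivariate Anal.} 60 (1997), 203--232.

\bibitem{forrester} P.~J. Forrester, \emph{Log-Gases and Random
Matrices}, Princeton University Press, 2010.

\bibitem{ginibre} J.~Ginibre, Statistical ensembles of complex,
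quaternion, and real matrices, \emph{J. Math. Phys.} 6 (1965),
440--449.

\bibitem{ks} B.~A. Khoruzhenko and H.-J. Sommers, Non-Hermitian random
matrix ensembles, arXiv:0911.5645.

\bibitem{ls} N.~Lehmann and H.-J. Sommers, Eigenvalue statistics of
random real matrices, \emph{Phys. Rev. Lett.} 67 (1991), 941--944.

\bibitem{pushkar} P.~E. Pushkar, On some topological proofs of the
fundamental theorem of algebra (in Russian), \emph{Mat.
Prosveshchenie} (3) 1 (1997), 90--95.

\bibitem{sinclair} C.~D. Sinclair, Averages over Ginibre's ensemble of
random real matrices, \emph{Int. Math. Res. Not.} (2007);
arXiv:math-ph/0605006.

\bibitem{sinclair2} C.~D. Sinclair, The range of multiplicative
functions on $\C[x]$, $\R[x]$ and $\mathbb Z[x]$, arXiv:math/0509591.

\bibitem{sw} H.-J. Sommers and W.~Wieczorek, General eigenvalue
correlations for the real Ginibre ensemble, \emph{J. Phys. A} 41
(2008), 405003; arXiv:0806.2756.

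\bibitem{spivak} M.~Spivak, \emph{A Comprehensive Introduction to
Differential Geometry}, Vol.~1, 3rd ed., Publish or Perish, 1999.

\end{thebibliography}

\end{document}
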